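\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Var{\mathsf{Var}}
\def\TV{\operatorname{TV}}
\def\one{\mathbf{1}}
\def\R{\mathbb{R}}

\begin{document}

\title{\bf Sharp Strong Invariance Principle for Random Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X(s)=\sum_p\xi_pp^{-s-1/2}$, where $p$ runs over the primes and the
$\xi_p$ are independent copies of a random variable $\xi$ with mean zero and
variance one. Put $\delta(t)=\ep[\xi^2;\,\xi^2>\exp(e^t)]$. We show that
$X(e^{-t})$ can be approximated by a Brownian motion with almost sure error
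$O(\sqrt{\log t})$ if and only if
$$
\int_1^\infty\frac{\delta^4(t)}{\log t}\,dt<\infty .
$$
This rate can never be improved, and we identify the best constant $\kappa$
over all couplings by a variational formula. More generally, an integral test
decides for every non-decreasing function whether it is an attainable rate.
The least mean square uniform error on $[0,T]$ is asymptotic to
$\kappa^2\log T+\int_0^T\delta(t)\,dt$. Chung's law of the iterated logarithm
is obtained under the second moment alone, which answers a question of Zhang.
The same results hold for the critical series
$\sum_{n\ge2}\xi_n(\log n)^{-1/2}n^{-s-1/2}$.
\end{abstract}

\section{Main results}

Throughout, $\{\xi,\xi_n;\,n\ge1\}$ are independent and identically
distributed random variables with $\ep\xi=0$ and $\ep\xi^2=1$; any other
positive variance reduces to this case by scaling. The set of primes is
denoted by $\mathcal P$, and $\log x$ stands for $\ln(x\vee e)$. We study the
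random prime Dirichlet series and the critical random Dirichlet series
\begin{equation}\label{eq:series}
X(s)=\sum_{p\in\mathcal P}\frac{\xi_p}{p^{s+1/2}},\qquad
Y(s)=\sum_{n=2}^\infty\frac{\xi_n}{n^{s+1/2}(\log n)^{1/2}},\qquad s>0,
\end{equation}
as $s=e^{-t}\to0$. A \emph{coupling} is a probability space that carries the
sequence $\{\xi_n\}$ and a standard Brownian motion $B$, with an arbitrary
joint law. Its error up to time $T$ is
$$
M(T)=\sup_{0\le t\le T}\big|X(e^{-t})-B(t)\big| .
$$

A law of the iterated logarithm (LIL) for $\sum_n\xi_nn^{-s-1/2}$ with random
signs $\xi_n$ is due to Aymone et al. \cite{AFM2020}. Under a second moment,
functional central limit theorems and LILs were proved by Buraczewski et al.
\cite{BDIM2023} for the weights $(\log n)^\alpha$ with $\alpha>-1/2$, by
Iksanov and Kostohryz \cite{IK2025} for $Y(s)$, and by Dong and Iksanov
\cite{DI2025} for $X(s)$. LILs for general weights can be found in
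\cite{IK2026}.

The work closest to ours is that of Zhang \cite{Zhang2026}, who established a
strong invariance principle for both series in \eqref{eq:series}. His
Theorem 1.1 gives a coupling with
\begin{equation}\label{eq:Zhang1}
M(T)=o\big(\sqrt{T\log\log T}\big)\quad a.s.,\qquad \ep M^2(T)=o(T),
\end{equation}
and a coupling with
\begin{equation}\label{eq:Zhang2}
M(T)=O\big(\sqrt{\log T}\big)\quad a.s.\qquad\text{if }\
\ep[\xi^2(\log|\xi|)^{1+\epsilon}]<\infty\text{ for some }\epsilon>0 .
\end{equation}
He deduced Chung's LIL under the moment condition in \eqref{eq:Zhang2}, and
left open whether that condition is needed for it.

In this paper each of the three estimates in \eqref{eq:Zhang1} and
\eqref{eq:Zhang2} is replaced by an optimal one. The law of $\xi$ enters the
answers only through the function
$$
\delta(t)=\ep\big[\xi^2\one\{\xi^2>\exp(e^t)\}\big],\qquad t\in\R,
$$
which takes values in $[0,1]$ and decreases to $0$. Let
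$\phi(u)=\exp(u-e^u)$, a probability density on $\R$, and define the absolute
constant
\begin{equation}\label{eq:kappa}
\kappa=\sqrt2\,\sup\Big\{\|H\|_2-\|\phi*H\|_2:\
H\text{ has compact support},\ \TV(H)\le1\Big\}.
\end{equation}
Here $\|\cdot\|_2$ is the norm of $L_2(\R)$ and $\TV(H)$ is the total
variation of $H:\R\to\R$. Lemma \ref{lem:kappa} below shows that
$0.402<\kappa\le\sqrt{\ln2}$.

Our main theorem gives the exact condition and the exact constant in
\eqref{eq:Zhang2}.

\begin{theorem}\label{th:1}
\begin{description}
\item[\rm (i)] For every coupling,
$\displaystyle\liminf_{T\to\infty}M(T)/\sqrt{\log T}\ge\kappa$ a.s.
\item[\rm (ii)] If
\begin{equation}\label{eq:cond}
\int_1^\infty\frac{\delta^4(t)}{\log t}\,dt<\infty,
\end{equation}
then there is a coupling with $M(T)/\sqrt{\log T}\to\kappa$ a.s. For this
coupling,
$$
\limsup_{s\to0}\frac{|X(s)-B(\log(1/s))|}{\sqrt{\log\log(1/s)}}=\kappa
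\quad a.s.
$$
\item[\rm (iii)] If \eqref{eq:cond} fails, then
$\displaystyle\limsup_{T\to\infty}M(T)/\sqrt{\log T}=\infty$ a.s. for every
coupling.
\end{description}
\end{theorem}

By Minkowski's inequality in $L_4(dt/\log t)$, condition \eqref{eq:cond} holds
as soon as
$$
\ep\bigg[\xi^2\Big(\frac{\log\log|\xi|}{\log\log\log|\xi|}\Big)^{1/4}\bigg]
<\infty .
$$
The exponent $1/4$ cannot be lowered: a law with $\delta(t)=t^{-1/4}$ for
large $t$ violates \eqref{eq:cond}, although
$\ep[\xi^2(\log\log|\xi|)^a]<\infty$ for all $a<1/4$.

The next theorem describes all attainable almost sure rates. For
$r:[0,\infty)\to(0,\infty)$ and $c>0$ let
\begin{equation}\label{eq:J}
J(r,c)=\int_1^\infty\frac{\delta^4(t)}{r^2(t)}
\exp\Big\{-\frac{c\,r^2(t)}{t\,\delta^2(t)}\Big\}\,dt,
\end{equation}
where the integrand is $0$ when $\delta(t)=0$.

\begin{theorem}\label{th:2}
Let $r:[0,\infty)\to(0,\infty)$ be non-decreasing.
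\begin{description}
\item[\rm (i)] A coupling with $X(e^{-t})-B(t)=O(r(t))$ a.s. exists if and
only if $\liminf_{t\to\infty}r(t)/\sqrt{\log t}>0$ and $J(r,c)<\infty$ for
some $c>0$.
\item[\rm (ii)] A coupling with $X(e^{-t})-B(t)=o(r(t))$ a.s. exists if and
only if $r(t)/\sqrt{\log t}\to\infty$ and $J(r,c)<\infty$ for all $c>0$.
\end{description}
When the conditions fail, the corresponding estimate has probability zero
under every coupling.
\end{theorem}

Where $r^2\le t\delta^2$ the exponential factor in \eqref{eq:J} is at least
$e^{-c}$, and elsewhere $\delta^4/r^2\le r^2/t^2$. Therefore
\begin{equation}\label{eq:simple}
J(r,c)<\infty\iff\int_1^\infty\frac{\delta^4(t)}{r^2(t)}\,dt<\infty,
\qquad\text{provided that }\int_1^\infty\frac{r^2(t)}{t^2}\,dt<\infty .
\end{equation}
For example, if $0<a<1/2$, the rate $o(t^a)$ is attainable exactly when
$\int_1^\infty\delta^4(t)t^{-2a}dt<\infty$. By \eqref{eq:J} and the
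monotonicity of $\delta$, the rate $o(\sqrt t)$ is attainable exactly when
$\delta^2(t)\log\log t\to0$. For $r(t)=\sqrt{(1+t)\log\log t}$ the integral
always converges, and we recover the first part of \eqref{eq:Zhang1}.

The second part of \eqref{eq:Zhang1} has the following exact form.

\begin{theorem}\label{th:3}
With the infimum taken over all couplings,
$$
\inf\ep M^2(T)\sim\kappa^2\log T+\int_0^T\delta(t)\,dt
\qquad\text{as }T\to\infty .
$$
These asymptotics are attained by a single coupling that does not depend on
$T$.
\end{theorem}

If the Brownian motion is run with the deterministic clock
$$
V(t)=\int_0^t(1-\delta(u))\,du\sim t,
$$
then no condition beyond the second moment is needed for the optimal rate and
constant.

\begin{theorem}\label{th:4}
There is a coupling with
$$
\lim_{T\to\infty}\frac1{\sqrt{\log T}}
\sup_{0\le t\le T}\big|X(e^{-t})-B(V(t))\big|=\kappa\quad a.s.,
$$
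and for every coupling the lower limit is at least $\kappa$ a.s.
\end{theorem}

Since $V$ is continuous and $V(t)\sim t$, Chung's LIL for a Brownian motion
(see \cite{CR81}) now answers the question of Zhang.

\begin{corollary}\label{cor:1}
With no moment assumption other than $\ep\xi=0$ and $\ep\xi^2=1$,
$$
\liminf_{s\to0}\sqrt{\frac{\log\log\log(1/s)}{\log(1/s)}}\,
\sup_{s\le u\le1}|X(u)|=\frac{\pi}{\sqrt8}\quad a.s.
$$
\end{corollary}

All these statements hold with $Y(s)$ in place of $X(s)$, and the two series
will be treated together.

\bigskip
The proofs separate three sources of error. First, $X(e^{-t})$ is a random
walk smoothed by the kernel $\phi$, and a smoothed path cannot follow the
largest short increments of $B$. This produces $\kappa$. In Section
\ref{sec:Gauss} we construct a coupling that attains it, by combining
Strassen's theorem on marginals and the Gaussian isoperimetric inequality on
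randomly chosen blocks. Second, truncating $\xi_n$ at $\sqrt n$ lowers the
variance at time $t$ by $\delta(t)$. In Section \ref{sec:defect} we decide
when this loss can be compensated. The compensating drift is a variant of the
Markovian pursuit of Lifshits and Setterqvist \cite{LS2015}, and the converse
is in the spirit of Kakutani's dichotomy \cite{Kakutani1948}. Third, the terms
removed by the truncation are bounded almost surely, but contribute
$\int_0^T\delta$ to the mean square. Section \ref{sec:prime} contains the
reduction to the Gaussian case and the proofs of the theorems. As in
\cite{Zhang2026}, the reduction uses Sakhanenko's inequality; the idea of
keeping the truncated variances goes back to Major \cite{Major1979}. The last
section contains some remarks.

Couplings are always combined by means of regular conditional distributions,
and the probability space is enlarged when necessary without further mention.

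\section{Smoothed Brownian motion: the optimal constant}\label{sec:Gauss}

Functions and processes on $[0,\infty)$ are extended by zero to the negative
half-line. We write $\|f\|=\sup_{t\in\R}|f(t)|$ and
$$
\Phi f(t)=\int_{\R}f(t+u)\phi(u)\,du .
$$
Note that $\phi(u)\le e^{-|u|}$, and that $\Phi$ is a linear contraction of
the space $C_0(\R)$ of continuous functions vanishing at infinity. Let $W$ be
a standard Brownian motion.

\begin{proposition}\label{prop:upper}
There is a standard Brownian motion $B$ such that, for every $\epsilon>0$,
$$
|\Phi W(t)-B(t)|\le(\kappa+\epsilon)\sqrt{\log t}+\Theta_\epsilon
\qquad\text{for all }t\ge0,
$$
where the random variable $\Theta_\epsilon$ has finite moments of all orders.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $Z(t)=\int_0^t\varsigma(u)\,dW(u)$, where $\varsigma$ is deterministic and
$0\le\varsigma\le1$. For every standard Brownian motion $B$ on the same space,
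$$
\liminf_{T\to\infty}\frac1{\sqrt{\log T}}\sup_{0\le t\le T}|\Phi Z(t)-B(t)|
\ge\kappa\quad a.s.
$$
Moreover, for each $\epsilon>0$, the probability that the supremum is less
than $(\kappa-\epsilon)\sqrt{\log T}$ tends to $0$ uniformly over all joint
laws of $Z$ and $B$.
\end{proposition}

The proofs require three lemmas. Write $d(H)=\|H\|_2-\|\phi*H\|_2$.

\begin{lemma}\label{lem:kappa}
If $H$ has compact support and bounded variation, then
\begin{equation}\label{eq:Q}
0\le\|H\|_2^2-\|\phi*H\|_2^2\le\tfrac12(\ln2)\TV(H)^2 .
\end{equation}
Furthermore, $0.402<\kappa\le\sqrt{\ln2}$.
\end{lemma}

\begin{proof}
The function $\phi$ is the density of the logarithm of a standard exponential
variable. The difference of two independent such logarithms has the logistic
density $\phi_2(w)=(2\cosh(w/2))^{-2}$, for which
$\int|w|\phi_2(w)\,dw=2\ln2$. We have
$$
\|H\|_2^2-\|\phi*H\|_2^2=\frac12\int\|H(\cdot+w)-H\|_2^2\,\phi_2(w)\,dw .
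$$
The function $H(\cdot+w)-H$ has supremum norm at most $\TV(H)/2$ and $L_1$
norm at most $|w|\TV(H)$. This gives \eqref{eq:Q}. The upper bound for
$\kappa$ follows because $d(H)^2\le\|H\|_2^2-\|\phi*H\|_2^2$.

Integrating $\phi_2$ twice gives
$\|\phi*\one_{[0,h)}\|_2^2=2\ln\cosh(h/2)$. The function
$H=\frac14(\one_{[0,h)}-\one_{[h,2h)})$ has $\TV(H)=1$, and by the
parallelogram identity
$$
4d(H)=\sqrt{2h}-\sqrt{8\ln\cosh(h/2)-2\ln\cosh h}.
$$
For $h=1.4$ this exceeds $1.138$, so that $\kappa>0.402$.
\end{proof}

The second lemma interprets $\kappa$ geometrically. We denote by $d_{\rm H}$
the Hausdorff distance between compact subsets of $C_0(\R)$.

\begin{lemma}\label{lem:Haus}
Let $\chi:\R\to[0,1]$ be a Lipschitz function with compact support, first
non-decreasing and then non-increasing, with $0<\|\chi'\|_2\le1$. Put
$$
K_\chi=\Big\{t\mapsto\int_{-\infty}^t\chi(u)h(u)\,du:\ \|h\|_2\le1,\
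\int_{\R}\chi h=0\Big\}.
$$
Then $d_{\rm H}(K_\chi,\Phi K_\chi)\le\kappa/\sqrt2+C\|\chi'\|_2^{1/3}$, with
an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $\theta=\|\chi'\|_2^{1/3}$. Both sets are compact and convex. By the
Hahn--Banach theorem, their distance is the largest difference between their
support functions at signed measures $\nu$ with $|\nu|(\R)\le1$. Let
$F(u)=\nu([u,\infty))$. If $f\in K_\chi$ corresponds to $h$, then
$\int f\,d\nu=\int\chi hF$ and $\int\Phi f\,d\nu=\int\chi h\,(\phi*F)$. Hence
the two support functions are
$$
\min_c\|\chi(F-c)\|_2\quad\text{and}\quad\min_c\|\chi\,(\phi*(F-c))\|_2 .
$$
Both minima are attained in $|c|\le1$. So it is enough to show that
\begin{equation}\label{eq:Haus1}
\big|\,\|\chi F\|_2-\|\chi\,(\phi*F)\|_2\big|\le\kappa/\sqrt2+C\theta
\quad\text{whenever }\TV(F)\le1,\ \|F\|\le2 .
\end{equation}
Set $H=\chi F$. By Minkowski's inequality,
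$$
\|\chi\,(\phi*F)-\phi*H\|_2\le2\int\|\chi-\chi(\cdot-w)\|_2\,\phi(w)\,dw
\le4\theta^3 .
$$
Thus the left side of \eqref{eq:Haus1} is at most $d(H)+4\theta$. The shape of
$\chi$ gives $\int|\chi'|\le2$ and $\int_{\{\chi\le\theta\}}|\chi'|\le2\theta$.
In particular,
$$
\TV(H)\le1+\int|F\chi'|\le5 .
$$
If $\|H\|_2\ge1/\theta$, then \eqref{eq:Q} gives
$d(H)\le(\|H\|_2^2-\|\phi*H\|_2^2)/\|H\|_2\le C\theta$. If $\|H\|_2<1/\theta$,
then
$$
\int|F\chi'|\le2\int_{\{\chi\le\theta\}}|\chi'|
+\theta^{-1}\|H\|_2\|\chi'\|_2\le5\theta,
$$
and $d(H)\le(1+5\theta)\kappa/\sqrt2$ by \eqref{eq:kappa}. This proves
\eqref{eq:Haus1}.
\end{proof}

The third lemma turns a bound for the Hausdorff distance into a coupling. We
recall the classical results that it uses. Let $\gamma$ be a centered Gaussian
measure on a separable Banach space, and let $K$ be the unit ball of its
Cameron--Martin space. Then $K$ is compact, and
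$\sup_{k\in K}\|k\|\le\sqrt{\pi/2}\int\|f\|\,d\gamma(f)$. If $U$ is a closed
symmetric set with $\gamma(U)\ge1/2$, then for $b\ge0$ and $k\in K$,
\begin{equation}\label{eq:Borell}
\gamma(U+bK)\ge1-\tfrac12e^{-b^2/2},\qquad
\gamma(U+bk)\ge e^{-b^2/2}\gamma(U).
\end{equation}
These are consequences of the isoperimetric inequality \cite{Borell1975} and
of the Cameron--Martin formula, respectively; see \cite{Lifshits2012}.

We also use Strassen's theorem \cite[Theorem 11]{Strassen1965}. Let $\mu$ be a
probability measure on a Polish space $E$, and let $\Omega\subset E\times E$
be closed. If $A_1\times A_2$ meets $\Omega$ for all Borel sets with
$\mu(A_1)+\mu(A_2)>1+\epsilon$, then some law on $E\times E$ with both
marginals $\mu$ gives mass at least $1-\epsilon$ to $\Omega$.

\begin{lemma}\label{lem:couple}
Let $\gamma$ be a centered Gaussian measure on $C_0(\R)$ with Cameron--Martin
unit ball $K$, and let $m=\int\|f\|\,d\gamma(f)>0$. Let $\mu$ be a probability
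measure whose density $\rho$ with respect to $\gamma$ satisfies
$$
\rho\ge\tfrac12,\qquad\int\rho^p\,d\gamma\le2\quad\text{for some }p\ge2 .
$$
Then for every $x>0$ there are random functions $f$ and $g$, each with law
$\mu$, such that
$$
\pr\Big(\|f-\Phi g\|>x\,d_{\rm H}(K,\Phi K)+22m+2mx/p\Big)\le e^{-x^2/2}.
$$
\end{lemma}

\begin{proof}
Put $d_0=d_{\rm H}(K,\Phi K)$ and $U=\{f:\|f\|\le8m\}$. Then $\gamma(U)\ge7/8$
by Markov's inequality, and $\mu(U)\ge1/2$ by the Cauchy--Schwarz inequality.
Every $k\in K$ has $\|k\|\le2m$.

Let $\mu(A_1)+\mu(A_2)>1+e^{-x^2/2}$. By Strassen's theorem it suffices to
find $f\in A_1$ and $g\in A_2$ with $\|f-\Phi g\|\le xd_0+22m+2mx/p$. Name the
two sets $A$ and $A'$ so that $\mu(A)\le\mu(A')$. Then $\mu(A')>1/2$, and
$\mu(A)=e^{-a^2/2}$ for some $0\le a<x$.

Let $b=a(1+1/p)+1$. H\"older's inequality gives
$$
\gamma(A)\ge2^{-1/(p-1)}\mu(A)^{p/(p-1)}>\tfrac12e^{-b^2/2}.
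$$
By \eqref{eq:Borell}, $A$ contains a point $z\in U+bk$ for some $k\in K$. With
$a'=(a-2)_+$ we have $b-a'\le3+x/p$, and hence
$$
\|z-a'k\|\le14m+2mx/p .
$$
Choose $k'\in K$ with $\|k-\Phi k'\|\le d_0$ if $A=A_1$, and with
$\|k'-\Phi k\|\le d_0$ if $A=A_2$. We claim that $A'$ contains a point
$z'\in U+a'k'$. If $a'=0$, this holds because $\mu(U)+\mu(A')>1$. If $a>2$,
then by \eqref{eq:Borell},
$$
\mu(U+a'k')\ge\tfrac7{16}e^{-(a-2)^2/2}\ge\tfrac7{16}e^2\mu(A)>1-\mu(A'),
$$
and the claim follows again. Take $(f,g)=(z,z')$ if $A=A_1$, and
$(f,g)=(z',z)$ if $A=A_2$. Since $\Phi$ is a contraction,
$$
\|f-\Phi g\|\le\|z-a'k\|+a'd_0+\|z'-a'k'\|\le xd_0+22m+2mx/p ,
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Lemma \ref{lem:couple} is efficient only on blocks of length $o(\log t)$. If
the blocks were fixed in advance, some of the largest oscillations of $W$
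would fall on their boundaries. We therefore choose the blocks at random, in
such a way that the conditional law of each block stays close to a Gaussian
law.

\emph{Step 1. A decomposition of $W$.}
For $k\ge0$ let $\lambda_k=\log k$ and $L_k=(\log\lambda_k)^2$. Both are at
least $1$. Put $t_0=0$ and $t_{k+1}=t_k+2L_k$. Define $\chi_k=1$ on
$[t_k,t_k+L_k]$ and
$$
\chi_k(t_k+L_k+u)=\cos\frac{\pi u}{2L_k},\qquad
\chi_{k+1}(t_k+L_k+u)=\sin\frac{\pi u}{2L_k},\qquad0\le u\le L_k,
$$
and let $\chi_k$ vanish elsewhere. Then $\sum_k\chi_k^2=1$ on $[0,\infty)$ and
$L_k\le\|\chi_k\|_2^2\le2L_k$. The support of $\chi_k$ lies in $[k,\infty)$,
so that
\begin{equation}\label{eq:supp}
\lambda_k\le\log t\qquad\text{for }t\in\operatorname{supp}\chi_k .
\end{equation}
We may assume that $W=\sum_{k\ge0}W_k$, where
$W_k(t)=\int_0^t\chi_k\,d\widetilde W_k$ and the $\widetilde W_k$ are
independent Brownian motions. For a finite set $I$ of consecutive indices, put
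\begin{gather*}
\chi_I=\Big(\sum_{k\in I}\chi_k^2\Big)^{1/2},\qquad W_I=\sum_{k\in I}W_k,\qquad
g_I=\frac{W_I(\infty)}{\|\chi_I\|_2^2},\\
\ell_I(t)=g_I\int_0^t\chi_I^2(u)\,du,\qquad\beta_I=W_I-\ell_I,\qquad
\lambda_I=\lambda_{\min I}.
\end{gather*}
When $I=\{k\}$ we write $g_k,\ell_k,\beta_k$. The process $\beta_I$ is a
Brownian bridge of length $\|\chi_I\|_2^2$ run with the clock
$\int_0^t\chi_I^2$, and it vanishes outside the support of $\chi_I$. Its law
$\gamma_I$ on $C_0(\R)$ has Cameron--Martin unit ball $K_{\chi_I}$, and
$\ep\|\beta_I\|\le C\|\chi_I\|_2$. The variable $W_I(\infty)$ is uncorrelated
with $\beta_I$ and with every $\beta_k$. Therefore
\begin{equation}\label{eq:indep}
\ell_I\ \text{ is independent of }\ \big(\beta_I,(\beta_k)_{k\in I}\big).
\end{equation}

\emph{Step 2. Random blocks.}
Let $q_k=\exp(-\sqrt{\lambda_k})$, and toss coins with success probabilities
$q_k$, independently of each other and of everything else. Call $k\ge1$
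\emph{active} if $\|\beta_k\|>\lambda_k^{9/20}$ or if the $k$-th coin shows
success. The index $0$ is never active. By the tail bound for a Brownian
bridge,
$$
\pi_k:=\pr\big(\|\beta_k\|>\lambda_k^{9/20}\big)
\le2\exp\big(-\lambda_k^{9/10}/L_k\big).
$$
The indices $k\ge1$ are active independently, with probabilities
$\alpha_k=q_k+(1-q_k)\pi_k<1$. For large $k$ we have $\alpha_k\le2q_k$, so
$\alpha:=\sup_k\alpha_k<1$. A \emph{cluster} is a maximal run of active
indices. All clusters are finite a.s. We call a set $I$ of consecutive indices
\emph{short} if $|I|\le3\sqrt{\lambda_I}$.

Let $\mathscr G$ be the $\sigma$-field generated by the set of active indices.
Given $\mathscr G$, the $W_k$ remain independent. If $k$ is active, the
conditional law of $W_k$ has the density
$$
\rho_k=\alpha_k^{-1}\Big(q_k+(1-q_k)\one\{\|\beta_k\|>\lambda_k^{9/20}\}\Big)
$$
with respect to its unconditional law. By \eqref{eq:indep}, for a cluster $I$
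the processes $\ell_I$ and $\beta_I$ are independent given $\mathscr G$. The
conditional law $\mu_I$ of $\beta_I$ has the $\gamma_I$-density
$\rho_I=\ep[\prod_{k\in I}\rho_k\mid\beta_I]$, where $\ep$ refers to the
unconditional law. For $p\ge1$, Jensen's inequality and
$q_k\le\alpha_k\le q_k+\pi_k$ give
$$
\rho_I\ge\prod_{k\in I}(1+\pi_k/q_k)^{-1},\qquad
\int\rho_I^p\,d\gamma_I\le\prod_{k\in I}(1+\pi_kq_k^{-p}).
$$
These bounds are the reason for adding the coins.

Now let $I$ be short, $i=\min I$, $p=\lambda_i^{1/3}$ and
$x=\sqrt{2\lambda_i}$. The following hold as $i\to\infty$, uniformly in such
$I$. First, $\sum_{k\in I}\pi_kq_k^{-p}\to0$, because $1/2+1/3<9/10$. Second,
$\|\chi_I'\|_2\to0$. Third,
$m=\int\|f\|\,d\gamma_I=O(\lambda_i^{1/4}\log\lambda_i)$, and so
$$
m(1+x/p)=O(\lambda_i^{5/12}\log\lambda_i)=o(\sqrt{\lambda_i}).
$$
Lemmas \ref{lem:Haus} and \ref{lem:couple} now provide $i_0\ge3$, a
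deterministic sequence $\epsilon_i\to0$ and, for every short $I$ with
$i\ge i_0$, a joint law of a pair $(\beta_I',\beta_I)$ with both marginals
$\mu_I$, under which
\begin{equation}\label{eq:good}
\|\Phi\beta_I-\beta_I'\|\le(\kappa+\epsilon_i)\sqrt{\lambda_i}
\end{equation}
holds with probability at least $1-1/i$.

\emph{Step 3. Definition of $B$.}
For each short cluster $I$ with $\min I\ge i_0$, draw $\beta_I'$ from its
conditional distribution given $\beta_I$ under this joint law, using
independent extra randomness for different clusters. For all other clusters
put $\beta_I'=\beta_I$. From now on $I$ runs over the clusters. Let
$$
\ell=\sum_{k\text{ inactive}}\ell_k+\sum_I\ell_I,\qquad
\beta^0=\sum_{k\text{ inactive}}\beta_k .
$$
Then $W=\ell+\beta^0+\sum_I\beta_I$, and we define
$$
B=\ell+\beta^0+\sum_I\beta_I' .
$$
Given $\mathscr G$, each of the families $(\beta_I)_I$ and $(\beta_I')_I$ has
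the law $\bigotimes_I\mu_I$ and is independent of $(\ell,\beta^0)$. Hence $B$
has the same law as $W$, that is, $B$ is a standard Brownian motion. The error
is
\begin{equation}\label{eq:error}
\Phi W-B=(\Phi\ell-\ell)+(\Phi\beta^0-\beta^0)+\sum_I(\Phi\beta_I-\beta_I').
\end{equation}

\emph{Step 4. Bounds for the clusters.}
Fix $\epsilon>0$. The letter $\Theta$ will denote non-negative random
variables with finite moments of all orders. They may depend on $\epsilon$ and
change from place to place, but they do not depend on $k$, $I$ or $t$.

The probability that $|I|>y\lambda_I$ for some cluster is at most
$\sum_{i\ge1}\alpha^{y\lambda_i}$, which decays exponentially as $y\to\infty$.
Since $\lambda_k\le\lambda_I+|I|/\min I$ for $k\in I$, we obtain
\begin{equation}\label{eq:size}
|I|\le\Theta\lambda_I,\qquad\lambda_k\le\lambda_I+\Theta\quad(k\in I).
\end{equation}
We have $\Var\,g_k\le1/L_k\to0$ and $\Var\,W_k(\infty)\le2\lambda_k$. So
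Gaussian tail bounds and a union bound give
\begin{equation}\label{eq:gk}
|g_k|\le\epsilon\sqrt{\lambda_k}+\Theta,\qquad\|W_k\|\le\Theta\lambda_k .
\end{equation}
As $\|\beta_I\|\le2\sum_{k\in I}\|W_k\|$, and as $(\beta_I')_I$ has the same
conditional law as $(\beta_I)_I$, it follows that
\begin{equation}\label{eq:crude}
\|\beta_I\|+\|\beta_I'\|\le\Theta\lambda_I^2 .
\end{equation}
Call $i\ge i_0$ exceptional if it is the first index of a cluster that is not
short or for which \eqref{eq:good} fails. For large $i$ this has probability
at most
$$
(2q_i)^{3\sqrt{\lambda_i}}+2q_i/i\le Ci^{-1}\exp(-\sqrt{\log i}).
$$
Let $\tau$ be the maximum of $i_0$ and all exceptional indices. The last bound
shows that $\log\tau$ has finite moments of all orders. Using \eqref{eq:good}
when $\min I>\tau$ and \eqref{eq:crude} when $\min I\le\tau$, we get for all
clusters
\begin{equation}\label{eq:all}
\|\Phi\beta_I-\beta_I'\|\le(\kappa+\epsilon)\sqrt{\lambda_I}+\Theta .
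\end{equation}

\emph{Step 5. The three terms of \eqref{eq:error}.}
Each $g_I$ is a weighted average of the $g_k$, $k\in I$. The derivative
$\ell'(t)$ is a weighted average of those $g_k$, $k$ inactive, and those $g_I$
for which $\chi_k(t)>0$ and $\chi_I(t)>0$, respectively. Hence
\eqref{eq:supp}, \eqref{eq:size} and \eqref{eq:gk} give
$|\ell'(t)|\le\epsilon\sqrt{\log t}+\Theta$. Also,
$|\beta^0(t)|\le2(\log t)^{9/20}+\|\beta_0\|$ by \eqref{eq:supp} and the
definition of an inactive index. Since $\phi(u)\le e^{-|u|}$ and
$\log(t+|u|)\le\log t+|u|$, we conclude that
$$
|\Phi\ell(t)-\ell(t)|+|\Phi\beta^0(t)-\beta^0(t)|
\le3\epsilon\sqrt{\log t}+\Theta .
$$

The supports of $\chi_I$ for two different clusters are separated by an
interval $[t_k,t_k+L_k]$ with $k$ inactive, and $L_k\sim(\log\log t_k)^2$. Put
$w=\frac14(\log\log t)^2$ if $t$ exceeds a sufficiently large constant, and
$w=0$ otherwise. Then $[t-w,t+w]$ meets the support of $\chi_I$ for at most
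one cluster $I$. If there is such a cluster, then $\lambda_I\le\log(t+w)$, and
by \eqref{eq:all} it contributes at most
$(\kappa+\epsilon)\sqrt{\log t}+\Theta$ to the last sum in \eqref{eq:error} at
time $t$. For all other clusters $\beta_I'(t)=0$, and by \eqref{eq:supp} and
\eqref{eq:crude} their total contribution is at most
$$
\Theta\int_{|u|>w}e^{-|u|}\log^2(t+|u|)\,du .
$$
This integral is bounded in $t$. Altogether,
$|\Phi W(t)-B(t)|\le(\kappa+4\epsilon)\sqrt{\log t}+\Theta$. The construction
of $B$ did not involve $\epsilon$, so the proposition is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $H$ be admissible in \eqref{eq:kappa}. We may assume that $H$ is
left-continuous and supported in some interval $(0,h)$. Then
$H(u)=\nu([u,\infty))$ for a signed measure $\nu$ on $[0,h]$ with
$|\nu|(\R)\le1$. For $n\ge0$ put
\begin{align*}
\zeta_n&=\int B(nh+u)\,d\nu(u)=\int_0^\infty H(v-nh)\,dB(v),\\
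\zeta_n'&=\int\Phi Z(nh+u)\,d\nu(u)
=\int_0^\infty(\phi*H)(v-nh)\,\varsigma(v)\,dW(v).
\end{align*}
With $N=\lfloor T/h\rfloor$,
$$
\sup_{0\le t\le T}|\Phi Z(t)-B(t)|\ge\max_{n<N}\zeta_n-\max_{n<N}\zeta_n' .
$$
The $\zeta_n$ are independent $N(0,\|H\|_2^2)$ variables, and each $\zeta_n'$
is centered normal with variance at most $\|\phi*H\|_2^2$. By the
Borel--Cantelli lemma,
$$
\lim_{N\to\infty}\frac{\max_{n<N}\zeta_n}{\sqrt{2\log N}}=\|H\|_2,\qquad
\limsup_{N\to\infty}\frac{\max_{n<N}\zeta_n'}{\sqrt{2\log N}}\le\|\phi*H\|_2
\quad a.s.
$$
Letting $\sqrt2\,d(H)\to\kappa$ along a sequence proves the first assertion.
Each of the two limit relations involves only one of the processes $B$ and
$Z$, which gives the uniformity in the second assertion.
\end{proof}

\section{Loss of variance: the integral test}\label{sec:defect}

In this section $r:[0,\infty)\to(0,\infty)$ is non-decreasing, and
\begin{equation}\label{eq:Z}
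Z(t)=\int_0^t\sqrt{1-\delta(u)}\,dW(u).
\end{equation}

\begin{proposition}\label{prop:suff}
If $J(r,c)<\infty$ for some $c>0$, then there is a standard Brownian motion
$B$ with $Z(t)-B(t)=O(r(t))$ a.s. If $r(t)\to\infty$ and $J(r,c)<\infty$ for
all $c>0$, then $O$ can be replaced by $o$.
\end{proposition}

\begin{proposition}\label{prop:nec}
If $J(r,c)=\infty$, then for every standard Brownian motion $B$ on the same
space as $Z$,
$$
\limsup_{t\to\infty}\frac{|Z(t)-B(t)|}{r(t)}\ge\frac{\sqrt c}8\quad a.s.
$$
\end{proposition}

We begin with a lemma showing that a drift of finite energy can be removed at
a bounded cost. It rests on Goldstein's theorem (\cite{Goldstein1979}; see
also \cite[Chapter 4]{Thorisson2000}): if the laws of two random sequences in
a Polish space agree on the tail $\sigma$-field, then the sequences can be
coupled so that a.s. they coincide from some random index on.

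\begin{lemma}\label{lem:drift}
Let $b$ be progressively measurable in the filtration of $W$, with
$\int_0^\infty b^2(t)\,dt<\infty$ a.s., and let
$B^0(t)=W(t)-\int_0^tb(u)\,du$. Then there is a standard Brownian motion $B$
such that $B-B^0$ is a.s. bounded.
\end{lemma}

\begin{proof}
Switch off the drift when $\int_0^tb^2$ reaches $n$. By Girsanov's theorem,
the resulting process has a law equivalent to the Wiener measure on
$C[0,\infty)$. It equals $B^0$ on the event $\{\int_0^\infty b^2<n\}$. Letting
$n\to\infty$, we see that the law of $B^0$ is absolutely continuous with
respect to the Wiener measure.

Consider the $C[0,1]$-valued sequence $B^0(k+\cdot)-B^0(k)$, $k\ge0$. For a
Brownian motion, every tail event of the corresponding sequence has
probability $0$ or $1$. By absolute continuity it has the same probability for
$B^0$. Goldstein's theorem gives a Brownian motion $B$ whose increments
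eventually equal those of $B^0$. Then $B-B^0$ is continuous and eventually
constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Since $J(ar,c)=a^{-2}J(r,a^2c)$, we may assume for the first assertion that
$J(r,1/8)<\infty$. Put
$$
\bar r(t)=\int_{t-1}^tr(u_+)\,du,\qquad
\bar\delta(t)=\int_{t-1}^t\delta(u)\,du,\qquad
\vartheta(t)=1-\sqrt{1-\delta(t)} .
$$
The functions $\bar r$ and $\bar\delta$ are monotone and locally Lipschitz,
with $\bar r\le r$ and $\vartheta\le\delta\le\bar\delta$. For $t\ge2$ we have
$\bar r(t)\ge r(t-1)$, $\bar\delta(t)\le\delta(t-1)$ and $t\le2(t-1)$. Hence
\begin{equation}\label{eq:Jbar}
\int_1^\infty j(t)\,dt<\infty,\qquad\text{where }\
j=\frac{\bar\delta^4}{\bar r^2}
\exp\Big\{-\frac{\bar r^2}{4t\bar\delta^2}\Big\}.
\end{equation}

Let $\psi(y)=-\ln\cos((|y|-1)_+)$ for $|y|<1+\pi/2$. This function is even,
convex and non-negative, and it tends to infinity at the ends of the interval.
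Its derivative is locally Lipschitz, and
$\psi''(y)=\one\{|y|>1\}+\psi'(y)^2$ for $|y|\ne1$. Consider the equation
$$
dD=\vartheta\,dW-b\,dt,\qquad D(0)=0,\qquad
b=\frac{\bar\delta^2}{\bar r}\,\psi'(U),\qquad U=\frac D{\bar r}.
$$
It has a unique strong solution up to the time $\lim_n\tau_n$, where $\tau_n$
is the first time that $\psi(U)=n$. Using $\vartheta\le\bar\delta$,
$\bar r'\ge0$ and $y\psi'(y)\ge0$ in It\^o's formula, we obtain
\begin{equation}\label{eq:Ito}
d\psi(U)\le\frac{\vartheta}{\bar r}\psi'(U)\,dW
+\frac{\bar\delta^2}{2\bar r^2}\Big(\one\{|U|>1\}-\psi'(U)^2\Big)\,dt .
\end{equation}
In particular $n\pr(\tau_n\le t)\le t/(2r^2(0))$. Thus the solution exists for
all times, and
\begin{equation}\label{eq:tube}
|D(t)|\le(1+\pi/2)\,r(t),\qquad t\ge0 .
\end{equation}
As $\bar\delta$ is non-increasing,
$d(\bar\delta^2\psi(U))\le\bar\delta^2\,d\psi(U)$. Insert \eqref{eq:Ito}, take
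expectations at $t\wedge\tau_n$, and let $t,n\to\infty$. Since $\psi\ge0$,
this gives
\begin{equation}\label{eq:energy}
\ep\int_0^\infty b^2\,dt
\le\int_0^\infty\frac{\bar\delta^4}{\bar r^2}\,\pr(|D(t)|>\bar r(t))\,dt .
\end{equation}

Let $\Delta(t)=\int_0^t\bar\delta^2$. Because $bD\ge0$, the process
$\cosh(\theta D)\exp(-\theta^2\Delta/2)$ is a supermartingale for every
$\theta>0$. Hence
$$
\pr(|D(t)|>\bar r(t))\le2\exp\{-\bar r^2(t)/(2\Delta(t))\}.
$$
If $\Delta\le2t\bar\delta^2$, the integrand on the right of \eqref{eq:energy}
is therefore at most $2j$. If $\bar r^2\le t\bar\delta^2$, it is at most
$\bar\delta^4/\bar r^2\le e^{1/4}j$. In the remaining case it is at most
$$
\frac{\bar\delta^4}{\bar r^2}\le\frac{\bar\delta^2}t
\le\frac{\Delta-t\bar\delta^2}{t^2}=-\Big(\frac{\Delta(t)}t\Big)' .
$$
The function $\Delta(t)/t$ is non-increasing with values in $[0,1]$, so the
last expression is non-negative everywhere and has integral at most $1$.
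Together with \eqref{eq:Jbar}, this shows that $\ep\int_0^\infty b^2<\infty$.
Finally, $Z+D=W-\int_0^\cdot b$. The first assertion now follows from
\eqref{eq:tube} and Lemma \ref{lem:drift}.

Under the hypotheses of the second assertion, $J(r/k,1)<\infty$ for every
$k\ge1$. Choose $0=T_1<1<T_2<T_3<\cdots$, tending to infinity, so that for
$k\ge2$ the part of the integral $J(r/k,1)$ over $[T_k,\infty)$ is at most
$2^{-k}$. Let $k(t)=k$ on $[T_k,T_{k+1})$, and let
$\tilde r(t)=\sup_{0\le u\le t}r(u)/k(u)$. Then $\tilde r$ is non-decreasing,
and $\tilde r=o(r)$ because $r\to\infty$. The integrand in \eqref{eq:J} is a
non-increasing function of $r$, so $J(\tilde r,1)<\infty$. It remains to apply
the first assertion to $\tilde r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
The hypothesis implies that $\delta$ is strictly positive. Put
$$
\delta_n=\delta(2^n),\qquad r_n=r(2^n),\qquad
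x_n^2=\frac{r_n^2}{2^n\delta_n^2},\qquad y_n=\sqrt{\frac c2(1+x_n^2)} .
$$
We only consider $n$ so large that $\delta_{n-1}<1$. Bounding the integrand in
\eqref{eq:J} on $[2^n,2^{n+1}]$ by monotonicity, we get
\begin{equation}\label{eq:div}
\sum_n\delta_n^2x_n^{-2}e^{-cx_n^2/2}=\infty .
\end{equation}
Divide $[2^{n-1},2^n]$ into $N_n=\lceil x_n^{-2}\rceil$ intervals of equal
length $h_n$. Write the increments of $B$ and $Z$ over the $i$-th interval as
$\sqrt{h_n}\,\zeta_{ni}$ and $\sqrt{h_n}\,s_{ni}\zeta_{ni}'$, where
$\zeta_{ni}$ and $\zeta_{ni}'$ are standard normal and
$0<s_{ni}\le\sqrt{1-\delta_n}\le1-\delta_n/2$. Each of the arrays
$(\zeta_{ni})$ and $(\zeta_{ni}')$ consists of independent variables.

Let $A$ be the event that $|Z(t)-B(t)|\le\sqrt c\,r(t)/8$ for all large $t$.
We have $r_n^2/h_n=2\delta_n^2x_n^2N_n\le2\delta_n^2(1+x_n^2)$. So on $A$, for
all large $n$ and all $i$,
$$
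|\zeta_{ni}|\le(1-\delta_n/2)|\zeta_{ni}'|+\frac{\sqrt c\,r_n}{4\sqrt{h_n}}
\le(1-\delta_n/2)|\zeta_{ni}'|+\delta_ny_n/2 .
$$
This says that $|\zeta_{ni}|-y_n\le(1-\delta_n/2)(|\zeta_{ni}'|-y_n)$.
Consequently the sequence
$$
Q_N=\sum_{n\le N}\delta_n\sum_{i=1}^{N_n}
\Big[(|\zeta_{ni}|-y_n)_+-(1-\delta_n/2)(|\zeta_{ni}'|-y_n)_+\Big]
$$
is bounded above on $A$.

For a standard normal $\zeta$ and $y\ge0$, let $m(y)=\ep(|\zeta|-y)_+$. Then
$m(y)\ge\pr(|\zeta|>y+1)\ge C^{-1}e^{-y^2}$. Also $m(y+z)\le e^{-z^2/2}m(y)$
for $z\ge0$, and so
$$
\ep(|\zeta|-y)_+^2=2\int_0^\infty m(y+z)\,dz\le Cm(y).
$$
By \eqref{eq:div}, $\Sigma_N=\sum_{n\le N}N_n\delta_n^2m(y_n)$ tends to
infinity. Now $Q_N$ is the difference of two sums of independent variables.
Whatever the joint law of $B$ and $Z$,
$$
\ep Q_N=\Sigma_N/2,\qquad\Var\,Q_N\le C\Sigma_N .
$$
By Chebyshev's inequality $Q_N\to\infty$ in probability. Hence $\pr(A)=0$.
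\end{proof}

\section{Random prime Dirichlet series and the critical series}
\label{sec:prime}

Both series in \eqref{eq:series} have the form $\sum_{n\ge2}a_n\xi_nn^{-s}$,
with $a_n=n^{-1/2}\one\{n\in\mathcal P\}$ or $a_n=(n\log n)^{-1/2}$. Put
$u_n=\ln\ln n$. By Mertens' theorem in the first case, and by comparison with
an integral in the second, there is a constant $c_0$ such that
\begin{equation}\label{eq:Mertens}
0\le a_n\le n^{-1/2},\qquad
\sum_{u_n\le u}a_n^2=u+c_0+O(e^{-u}),\quad u\ge0 .
\end{equation}
Only \eqref{eq:Mertens} will be used, and we write $X(s)$ for either series.
As $\delta$ is bounded and monotone, partial summation gives
\begin{equation}\label{eq:Mertens2}
\sum_{u_n\le u}a_n^2\delta(u_n)=\int_0^u\delta(v)\,dv+c_1+O(e^{-u}),
\quad u\ge0 .
\end{equation}

Let $\xi_n'=\xi_n\one\{|\xi_n|\le\sqrt n\}$ and $\xi_n''=\xi_n-\xi_n'$. Then
$\ep[(\xi_n'')^2]=\delta(u_n)$ and $|\ep\xi_n'|=|\ep\xi_n''|\le n^{-1/2}$. By
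Fubini's theorem,
\begin{equation}\label{eq:trunc}
\sum_na_n\ep|\xi_n''|\le\ep\Big[|\xi|\sum_{n<\xi^2}n^{-1/2}\Big]\le2,\qquad
\sum_na_n^3\ep|\xi_n'|^3\le\ep\Big[|\xi|^3\sum_{n\ge\xi^2}n^{-3/2}\Big]<\infty .
\end{equation}
The contribution of the large terms to $X(e^{-t})$ is
$$
R(t)=\sum_na_n\xi_n''\exp(-e^{u_n-t}).
$$

We need the following case of Sakhanenko's inequality \cite{Sakhanenko1985};
see also \cite{Shao1995} and \cite[Lemma 3.1]{Zhang2026}.

\begin{lemma}\label{lem:Sakh}
Let $\{\eta_n\}$ be independent centered random variables with
$\sum_n\ep|\eta_n|^3<\infty$. There are independent centered normal variables
$\{\zeta_n\}$ with $\ep\zeta_n^2=\ep\eta_n^2$ such that, with an absolute
constant $C$,
$$
\pr\Big(\sup_N\Big|\sum_{n\le N}(\eta_n-\zeta_n)\Big|>y\Big)
\le Cy^{-3}\sum_n\ep|\eta_n|^3,\qquad y>0 .
$$
\end{lemma}

It allows us to replace the series by a Gaussian process with a bounded error.

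\begin{lemma}\label{lem:red}
There is a standard Brownian motion $W$ such that, with $Z$ defined by
\eqref{eq:Z},
\begin{equation}\label{eq:red1}
\ep\sup_{t\ge0}\big|X(e^{-t})-R(t)-\Phi Z(t)\big|^2<\infty .
\end{equation}
In particular,
\begin{equation}\label{eq:red2}
\sup_{t\ge0}\big|X(e^{-t})-\Phi Z(t)\big|<\infty\quad a.s.
\end{equation}
Moreover, $Z=W_1\circ V$ for a standard Brownian motion $W_1$, and a.s.
\begin{align}
X(e^{-t})&=Z(t)+O(\sqrt{\log t}),\label{eq:red3}\\
X(e^{-t})&=\Phi W_1(V(t))+o(\sqrt{\log t}).\label{eq:red4}
\end{align}
\end{lemma}

\begin{proof}
Let $S(u)=\sum_{u_n\le u}a_n\xi_n'$ and $v(u)=\Var\,S(u)$ for $u\in\R$. By
\eqref{eq:trunc}, $|\ep S(u)|\le2$, and Lemma \ref{lem:Sakh} applies to
$a_n(\xi_n'-\ep\xi_n')$. It gives a two-sided Brownian motion $W_0$ such that
$\sup_u|S(u)-W_0(v(u))|$ is square integrable. Since
$\Var\,\xi_n'=1-\delta(u_n)+O(1/n)$, \eqref{eq:Mertens} and
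\eqref{eq:Mertens2} yield
$$
v(u)=V(u)+c_2+O(e^{-u}),\qquad u\ge0 .
$$
The H\"older constant of order $1/3$ of a Brownian motion on an interval of
fixed length is square integrable. Hence
$$
\Big(\ep\sup_{k\le u\le k+1}|W_0(v(u))-W_0(V(u)+c_2)|^2\Big)^{1/2}
=O(e^{-k/3}),
$$
which is summable over $k\ge0$. Put $W_1(t)=W_0(t+c_2)-W_0(c_2)$ and
$Z(t)=W_1(V(t))$ for $t\ge0$. This process has the law of \eqref{eq:Z}, so it
can be represented in that form. As $|S(u)|\le1$ for $u\le0$, we have shown
that $\ep\|S-Z\|^2<\infty$.

In particular $S(u)=O(u)$ a.s. as $u\to\infty$. Since
$\int_{u_n-t}^\infty\phi=\exp(-e^{u_n-t})=n^{-s}$ for $s=e^{-t}$, Abel
summation gives $X(e^{-t})-R(t)=\Phi S(t)$. This proves \eqref{eq:red1}. By
\eqref{eq:trunc}, $\ep\sup_t|R(t)|\le2$, and \eqref{eq:red2} follows.

By \cite[Theorem 1.2.1]{CR81}, a.s. for every $h>0$,
\begin{equation}\label{eq:incr}
\limsup_{y\to\infty}\sup_{|w|\le h}
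\frac{|W_1(y+w)-W_1(y)|}{\sqrt{\log y}}\le\sqrt{2h}.
\end{equation}
The case $h=1$ shows that
$|W_1(y+w)-W_1(y)|\le C(\omega)(1+|w|)^2\sqrt{\log y}$ for all $y\ge0$ and
$w\in\R$. As $V$ is $1$-Lipschitz, this gives
$\Phi Z(t)-Z(t)=O(\sqrt{\log t})$, and hence \eqref{eq:red3}. Finally,
$$
\Phi Z(t)-\Phi W_1(V(t))=\int\big[W_1(V(t+u))-W_1(V(t)+u)\big]\phi(u)\,du .
$$
For fixed $u$ we have $V(t+u)-V(t)-u\to0$, so the bracket is
$o(\sqrt{\log t})$ by \eqref{eq:incr}. Dominated convergence gives
\eqref{eq:red4}.
\end{proof}

When an arbitrary coupling is given, we attach $W$ and $W_1$ to it by means of
their conditional law given $\{\xi_n\}$ in Lemma \ref{lem:red}. The joint law
of $(\{\xi_n\},W,W_1)$ is then the same for all couplings.

\begin{proof}[Proof of Theorem \ref{th:1}]
Part (i) follows from \eqref{eq:red2} and Proposition \ref{prop:lower}.

Let $r(t)=\sqrt{\log t}$. Under \eqref{eq:cond} we have $J(r,c)<\infty$ for
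all $c$. Proposition \ref{prop:suff} gives a Brownian motion $B_1$ with
$Z(t)-B_1(t)=o(\sqrt{\log t})$ a.s. By dominated convergence and
\eqref{eq:red2},
$$
X(e^{-t})=\Phi B_1(t)+o(\sqrt{\log t})\quad a.s.
$$
Applying Proposition \ref{prop:upper} to $B_1$, we obtain a coupling with
$\limsup M(T)/\sqrt{\log T}\le\kappa$ a.s. Together with (i) this shows that
$M(T)/\sqrt{\log T}\to\kappa$. The last formula in (ii) follows because
$\sqrt{\log t}$ increases to infinity.

If \eqref{eq:cond} fails, then $J(r,c)=\infty$ for all $c$ by
\eqref{eq:simple}. Proposition \ref{prop:nec} and \eqref{eq:red3} give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Sufficiency in both parts follows from \eqref{eq:red3} and Proposition
\ref{prop:suff}.

Suppose that $X(e^{-t})-B(t)=O(r(t))$ on an event of positive probability.
There $M(T)=O(r(T))$, so $\liminf r(t)/\sqrt{\log t}>0$ by Theorem
\ref{th:1}(i). By \eqref{eq:red3}, $\limsup|Z(t)-B(t)|/r(t)<\infty$ with
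positive probability. Proposition \ref{prop:nec} then shows that
$J(r,c)<\infty$ for large $c$.

If the error is $o(r(t))$ on an event of positive probability, then
$r\to\infty$ by what was just proved, and so $M(T)=o(r(T))$ there. Theorem
\ref{th:1}(i) gives $r(t)/\sqrt{\log t}\to\infty$. Hence $Z-B=o(r)$ with
positive probability, and Proposition \ref{prop:nec} gives $J(r,c)<\infty$ for
all $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Put $\Gamma(T)=\int_0^T\delta$, $b_T^2=\kappa^2\log T+\Gamma(T)$ and
$w_n=a_n\exp(-e^{u_n-T})$. Apply $\Phi$ to the left side of
\eqref{eq:Mertens2} and evaluate at $T-\ln2$. Since $\Gamma$ is $1$-Lipschitz,
this gives
\begin{equation}\label{eq:wn}
\sum_nw_n^2\delta(u_n)=\Gamma(T)+O(1).
\end{equation}
In the same way, $\sum_nw_n^2=T+O(1)$.

\emph{Upper bound.} Take $W$ from Lemma \ref{lem:red}, and let $B$ be the
Brownian motion that Proposition \ref{prop:upper} associates with $W$. By the
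inequalities of Minkowski and Doob, and since $1-\sqrt{1-\delta}\le\delta$,
$$
\Big(\ep\sup_{0\le t\le T}|\Phi(Z-W)(t)|^2\Big)^{1/2}
\le2\int\Big(\int_0^{T+|u|}\delta^2\Big)^{1/2}\phi(u)\,du
\le2\Big(\int_0^T\delta^2\Big)^{1/2}+C .
$$
This is $o(b_T)$ because $\delta(t)\to0$. Next,
$\sup_{t\le T}|R(t)|\le R^*:=\sum_nw_n|\xi_n''|$. By \eqref{eq:trunc} and
\eqref{eq:wn},
$$
\ep R^*\le2,\qquad\ep(R^*)^2\le\Gamma(T)+O(1).
$$
For each $\epsilon>0$, \eqref{eq:red1} and Proposition \ref{prop:upper} give
$$
M(T)\le R^*+(\kappa+\epsilon)\sqrt{\log T}+E_T,\qquad\ep E_T^2=o(b_T^2).
$$
Since $\ep R^*$ is bounded,
$$
\ep\big(R^*+(\kappa+\epsilon)\sqrt{\log T}\big)^2
\le\Gamma(T)+(\kappa+\epsilon)^2\log T+O(\sqrt{\log T}).
$$
As $\epsilon$ is arbitrary, $\ep M^2(T)\le(1+o(1))b_T^2$.

\emph{Lower bound.} All estimates below are uniform over couplings. Let $A$ be
the event that $|\xi_n|>T\sqrt n$ for some $n$. Then
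$\pr(A)\le\sum_n\pr(\xi^2>nT^2)\le T^{-2}$. By \eqref{eq:red2} and the second
assertion of Proposition \ref{prop:lower},
\begin{equation}\label{eq:low1}
\ep[M^2(T);A^c]\ge(\kappa^2-o(1))\log T .
\end{equation}
On $A$ we use $M(T)\ge|R(T)|-|G|$, where $G=\sum_nw_n\xi_n'-B(T)$. The
variables $w_n\xi_n'$ are independent and bounded by $1$, and their sum has
mean $O(1)$ and variance $O(T)$. Hence $\ep G^4=O(T^2)$, and
$\ep[G^2;A]=O(1)$ by the Cauchy--Schwarz inequality. By \eqref{eq:wn},
$$
\ep R^2(T)\ge\Var\,R(T)=\Gamma(T)+O(1).
$$
On $A^c$ we have $|R(T)|\le\sum_na_n|\xi_n|\one\{\sqrt n<|\xi_n|\le T\sqrt n\}$.
Therefore, by \eqref{eq:trunc} and \eqref{eq:Mertens},
$$
\ep[R^2(T);A^c]\le4+\ep\Big[\xi^2\sum_{\xi^2/T^2\le n<\xi^2}a_n^2\Big]
=O(\log\log T).
$$
It follows that
$(\ep[M^2(T);A])^{1/2}\ge\sqrt{\Gamma(T)}-O(\sqrt{\log\log T})$, and so
$$
\ep[M^2(T);A]\ge\Gamma(T)-o(b_T^2).
$$
Adding \eqref{eq:low1} completes the proof.
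\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
By \eqref{eq:red4}, for any Brownian motion $B$,
$$
\sup_{0\le t\le T}|X(e^{-t})-B(V(t))|
=\sup_{0\le v\le V(T)}|\Phi W_1(v)-B(v)|+o(\sqrt{\log T})\quad a.s.
$$
Since $V(T)\sim T$, the theorem follows from Propositions \ref{prop:upper} and
\ref{prop:lower} applied to $W_1$, with $\varsigma=1$.
\end{proof}

\section{Remarks}

\emph{(a) The value of $\kappa$.}
The optimal constant is characterized by the deterministic problem
\eqref{eq:kappa}. We have not evaluated this supremum in closed form, and the
numerical bounds in Lemma \ref{lem:kappa} are not claimed to be sharp.

\emph{(b) Almost sure and mean square errors.}
The two optimal errors can be of very different size. Suppose that
$\delta(t)\sim t^{-a}$ with $1/4<a<1$. By Theorem \ref{th:1}, some coupling
has $M(T)\sim\kappa\sqrt{\log T}$ a.s. By Theorem \ref{th:3}, every coupling
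has $\ep M^2(T)\ge(1+o(1))T^{1-a}/(1-a)$. In general, the rate
$O(\sqrt{\log T})$ is attainable in $L_2$ if and only if
$\int_0^T\delta=O(\log T)$.

\end{document}
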